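\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\var}{var}
\setlist[enumerate]{label=\roman*)}

\title{Bounds for irreducible subcube partitions over non-binary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $n\geq3$ and $3\leq q_1\leq\dots\leq q_n$, the least number of cells in a tight irreducible partition of a $q_1\times\dots\times q_n$ box into subcubes is
\[
1+q_1\sum_{i=2}^n(q_i-1).
\]
For equal alphabets this proves a conjecture of Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals. The bound follows from a structural result: a nontrivial partition with fewer cells retracts onto a proper subcube.

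As an application, an irreducible disjoint covering system of the integers with odd composite modulus $N$ has at least $1+p(f(N)-p+1)$ classes, where $p$ is the least prime factor of $N$ and $f$ is Mycielski's function. This is sharp whenever $p^2\nmid N$ and $N$ has at least three distinct prime factors.
\end{abstract}

\maketitle

\section{Introduction}

Partitions of a discrete box into subcubes generalize decision trees, and they encode both disjoint tautologies and partitions of the integers into residue classes \cite{BFF86,BFF90,KZ}. A \emph{subcube} is obtained by fixing some coordinates and leaving the others free. Each such partition is built by substitution from \emph{irreducible} ones, in which no proper subfamily of two or more cells has a subcube as its union. A partition is \emph{tight} if every coordinate is fixed by some cell.

Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals constructed small tight irreducible partitions over every alphabet. They treat the binary cube separately, and we do not consider it here. For larger alphabets they proposed the following.

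\begin{conjecture}[\cite{FHK}]\label{conj}
Let $q,n\geq3$. The least number of cells in a tight irreducible subcube partition of $\{0,\dots,q-1\}^n$ is $(n-1)q(q-1)+1$.
\end{conjecture}

They proved the case $n=3$. For general $n$ they give the lower bound $n(q-1)+1$, a version of Tarsi's lemma \cite{AL} which holds for all tight minimal covers. It is smaller than the conjectured value by a factor of about $q$. We prove the conjecture, and allow alphabets of different sizes.

\begin{theorem}\label{thm:A}
Let $n\geq3$ and $3\leq q_1\leq\dots\leq q_n$. The least number of cells in a tight irreducible subcube partition of $\prod_{i=1}^n\{0,\dots,q_i-1\}$ is
\[
1+q_1\sum_{i=2}^n(q_i-1).
\]
\end{theorem}

The broad plan, that a small excess forces a splitting, follows the work of Labb\'e and Nevo on flag homology spheres \cite[Theorem~3.5 and Lemma~4.1]{LN}. They take a vertex with the fewest non-neighbors, and use this extremality to carry the structure of its link over to the adjacent vertices. Consequently, a sphere whose number of vertices is close to the trivial bound is a suspension. We consider the restrictions of a partition to parallel subcubes, and take a coarsest one. An adjacent restriction then either repeats it or contains $q_1$ new cells. This leads to the following counterpart of their suspension lemma.

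\begin{theorem}\label{thm:B}
Let $n\geq2$ and $3\leq q_1\leq\dots\leq q_n$. Let $F$ be a subcube partition of $\prod_{i=1}^n\{0,\dots,q_i-1\}$ with
\[
2\leq|F|\leq q_1\sum_{i=2}^n(q_i-1).
\]
Then there is a proper subcube $R$, meeting at least two cells, such that the coordinate projection onto $R$ maps every cell of $F$ into a cell of $F$.
\end{theorem}

As in \cite{LN}, the structural result implies a finiteness statement in the spirit of Perles' theorem on polytopes with few vertices \cite{Kal}; see Corollary~\ref{cor:perles}.

Unequal alphabets are needed for our application to number theory. A \emph{disjoint covering system} is a partition of $\mathbb Z$ into finitely many residue classes. Its \emph{modulus} $N$ is the least common multiple of their moduli. Let $f(N)=\sum e_r(r-1)$, where $N=\prod r^{e_r}$ is the prime factorization. Every such system has at least $1+f(N)$ classes, as conjectured by Mycielski and Zn\'am; see \cite{Kor74}. Following Korec \cite{Kor84}, a system is \emph{irreducible} if no proper subfamily of two or more classes has a residue class as its union. Refinements of the inequality for non-natural and for irreducible systems were studied in \cite{Kor87,BFF90}. We show that irreducibility multiplies the main term by the least prime factor of $N$.

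\begin{theorem}\label{thm:C}
Let $N$ be an odd composite number with least prime factor $p$.
\begin{enumerate}
\item An irreducible disjoint covering system with modulus $N$ has at least $1+p(f(N)-p+1)$ classes.
\item This bound is attained if $p^2\nmid N$ and $N$ has at least three distinct prime factors.
\end{enumerate}
\end{theorem}

Our construction does not apply when the least prime factor is repeated, which leaves the following question.

\begin{problem}
What is the least number of classes in an irreducible disjoint covering system with odd modulus $N$, when $p^2$ divides $N$?
\end{problem}

\medskip

{\bf Outline.} Section~\ref{sec:back} contains notation and elementary facts. In Section~\ref{sec:fibers} we grow a coarsest restriction into a retract and count the cells gained. Section~\ref{sec:bound} proves the lower bound (Theorem~\ref{thm:B}) and the finiteness statement. In Section~\ref{sec:extremal} we construct extremal partitions and pass to covering systems (Theorems~\ref{thm:A} and~\ref{thm:C}).

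\section{Background and definitions}\label{sec:back}

\subsection{Boxes and partitions}

Fix an integer $q\geq3$. Let $V$ be a finite set of \emph{variables}, where each $v\in V$ has a finite alphabet $Q_v$ of size $q_v\geq q$. For $X\subseteq V$ put
\[
Q_X:=\prod_{v\in X}Q_v,\qquad w(X):=\sum_{v\in X}(q_v-1),\qquad \beta(X):=1+q\,(w(X)-q+1),
\]
and let $Q:=Q_V$. Thus $\beta(V)=\beta(X)+q\,w(V\setminus X)$. Given a point $s$, we write $s[u\mapsto a]$ for the point obtained by changing its coordinate $u$ to $a$. The \emph{distance} between two points is the number of coordinates in which they differ.

A \emph{line} is a subcube with exactly one free variable, called its \emph{direction}. A \emph{slice} $[z=a]$ is a subcube with exactly one fixed variable. Subcubes are closed under \emph{mixing}: together with two points, a subcube contains every point that takes each of its coordinates from one of the two.

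A \emph{partition} always means a partition of a box into subcubes, called \emph{cells}. It is \emph{trivial} if it has one cell. Let $\var(F)$ be the set of variables fixed by some cell of $F$, so that $F$ is tight when $\var(F)=V$. A variable is \emph{full} if all cells fix it. A line is \emph{cut} if it is not contained in a cell. A \emph{factor} is a subcube which is a union of cells, so that $F$ is irreducible when its only factors are its cells and $Q$.

We write $F\preceq G$ if every cell of $F$ is contained in a cell of $G$. In this case $\var(G)\subseteq\var(F)$, and a variable that is full in $G$ is full in $F$. We write $F\prec G$ if moreover $F\neq G$.

\begin{lemma}\label{lem:basic}
Let $F$ and $G$ be partitions of $Q$, and let $C\in F$.
\begin{enumerate}
\item The points of a cut line lie in distinct cells. Further, $F\preceq G$ if and only if every line cut by $G$ is cut by $F$. In particular, a nontrivial partition has at least $q$ cells.
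\item Let $L\subseteq C$ be a line, and let $L'$ be obtained from $L$ by changing the value of a fixed variable $u$ to $a$. If $L'$ is cut, then it meets at least $q$ cells, and all of them fix $u=a$.
\item Let $\xi\in C$. The points $\xi[u\mapsto a]$, where $C$ fixes $u$ and $a\neq\xi_u$, lie in pairwise distinct cells other than $C$. The cell containing $\xi[u\mapsto a]$ fixes $u=a$.
\item If $C$ fixes exactly one variable, then this variable is full.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A cell containing two points of a line contains the line. Any two points of a cell are joined by a sequence of lines inside that cell. So a cell of $F$ lies in a cell of $G$ exactly when none of its lines is cut by $G$.

ii) A cell that meets $L'$ and has $u$ free also meets $L$. It is therefore $C$, and it contains $L'$, which is excluded. Now apply i).

iii) The cell containing $\xi[u\mapsto a]$ is not $C$, so it does not contain $\xi$. Hence it fixes $u=a$, and it contains none of the other points.

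iv) A subcube in which this variable is free meets $C$.
\end{proof}

\subsection{Restrictions and fibers}

Let $B$ be a subcube with set of free variables $X$. The nonempty intersections of $B$ with the cells of $F$ form the \emph{restriction} $F|B$. We identify it with a partition of $Q_X$, and also with the partition of $Q$ obtained by multiplying each cell by $Q_{V\setminus X}$. In this way any two restrictions can be compared by $\preceq$. A restriction of a restriction of $F$ is again a restriction of $F$, and $F\preceq G$ implies $F|B\preceq G|B$.

Subcubes with the same free variables are \emph{parallel}. When $X$ is given, we write $B_s:=Q_X\times\{s\}$ and $F_s:=F|B_s$ for $s\in Q_{V\setminus X}$, and call $F_s$ a \emph{fiber over $X$}. For a partition $H$ of $Q_X$, we have $F\preceq H$ if and only if $F_s\preceq H$ for all $s$. We denote by $B_{s,t}$ the smallest subcube containing $B_s$ and $B_t$.

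A subcube $B$ \emph{generates} a subcube $R\supseteq B$ if $R$ is the only factor of $F|R$, viewed as a partition of $R$, that contains $B$. The next lemma is a form of the closure procedure used in \cite[Section~2.1]{FHK} to test irreducibility.

\begin{lemma}\label{lem:generate}
Let $F$ be irreducible, and let $B\neq Q$ be a subcube such that $F|B$ is nontrivial. Then $B$ generates a slice.
\end{lemma}

\begin{proof}
Let $R\neq Q$ be maximal among the proper subcubes generated by $B$. It meets at least two cells, so it is not a factor of $F$. Hence some cell $C$ meets $R$ and has a free variable $z$ which is fixed in $R$. Let $R'$ be obtained from $R$ by freeing $z$. A factor of $F|R'$ containing $B$ intersects $R$ in a factor of $F|R$, so it contains $R$. It then contains $C\cap R'$, and so equals $R'$. Thus $B$ generates $R'$, and maximality gives $R'=Q$.
\end{proof}

\section{Coarsest fibers and retracts}\label{sec:fibers}

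\subsection{Definitions}

The last two notions below are modeled on retracts and cores of graphs \cite{HN}.

\begin{definition}
Let $F$ be a partition of $Q$. A subcube $B$ is \emph{coarsest} if no subcube $B'$ parallel to $B$ satisfies $F|B\prec F|B'$. A subcube $R$ is a \emph{retract} if $F\preceq F|R$. The partition $F$ is \emph{rigid} if it is nontrivial and $Q$ is its only retract with a nontrivial restriction.
\end{definition}

Thus $R$ is a retract exactly when the projection onto $R$ maps each cell into a cell. Part ii) of the following lemma is the analog, for larger alphabets, of \cite[Lemma~39]{KZ}.

\begin{lemma}\label{lem:rigid}
Let $F$ be a partition of $Q$, with $|V|\geq2$.
\begin{enumerate}
\item If $F$ is tight and irreducible, then it is rigid.
\item If $F$ is rigid, then it has no full variable and its restriction to each slice is nontrivial. Further, for all $z\in V$ and $a\in Q_z$, at least $q$ cells fix $z=a$.
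\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $R$ be a retract with $F|R$ nontrivial. The cells of $F|R$, viewed in $Q$, are proper factors of $F$. Hence $F|R=F$, and tightness gives $R=Q$.

ii) If $z$ were full, a line with direction $z$ would be a retract with a nontrivial restriction. So no variable is full, and by Lemma~\ref{lem:basic}~iv) no slice lies in a cell. Therefore $[z=a]$ is not a retract, and some $b$ satisfies $F|[z=b]\not\preceq F|[z=a]$. By Lemma~\ref{lem:basic}~i), some uncut line in $[z=b]$ becomes cut when $z$ is changed to $a$. Now apply Lemma~\ref{lem:basic}~ii).
\end{proof}

\subsection{Growing a coarsest fiber}

The main count compares a fiber with a nearest fiber that fails to refine it. Each value of each variable separating the two accounts for $q$ cells, found next to one fiber or next to the other.

\begin{lemma}\label{lem:pair}
Let $H$ be a fiber of $F$ over $X$, and put
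\[
E:=\{s:F_s=H\},\qquad T:=\{t:F_t\not\preceq H\}.
\]
Assume that no point $r$ at distance $1$ from a point of $E$ satisfies $H\prec F_r$. Let $(s,t)\in E\times T$ be a pair at minimal distance, and let $K$ be the set of coordinates in which $s$ and $t$ differ. Then
\[
\bigl|F|B_{s,t}\bigr|\geq|H|+q\,w(K).
\]
\end{lemma}

\begin{proof}
Rename the values so that $s_u=0$ and $t_u=1$ for $u\in K$. For each $u\in K$ and each $a\in Q_u\setminus\{0\}$, we select $q$ cells that meet $B_{s,t}$ and fix $u=a$.

{\bf Case $s[u\mapsto a]\notin E$.} By the assumption, $H\not\preceq F_{s[u\mapsto a]}$. So some line of $Q_X$ is cut by this fiber and not by $F_s=H$. Lemma~\ref{lem:basic}~ii) provides the $q$ cells. They meet $B_{s[u\mapsto a]}$, so $u$ is the only variable of $K$ that they fix to a nonzero value.

{\bf Case $s[u\mapsto a]\in E$.} Minimality of the distance gives $a\neq1$ and $t[u\mapsto a]\notin T$. Take a line of $Q_X$ which is cut by $H$ and not by $F_t$. It is cut by $F_{t[u\mapsto a]}\preceq H$, and Lemma~\ref{lem:basic}~ii) provides the $q$ cells. They meet $B_{t[u\mapsto a]}$, so $u$ is the only variable of $K$ that they fix to a value outside $\{0,1\}$.

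A selected cell determines its pair $(u,a)$. Indeed, if it fixes a variable of $K$ to a value outside $\{0,1\}$, then this variable is $u$. Otherwise it comes from the first case, and $u$ is the only variable of $K$ that it fixes to $1$. So we have selected $q\,w(K)$ distinct cells, none of which meets $B_s$.
\end{proof}

\begin{theorem}\label{thm:grow}
Let $B$ be a coarsest subcube for $F$, with set of free variables $X$. Then $F$ has a retract $R$, with set of free variables $Y\supseteq X$, such that
\[
\bigl|F|R\bigr|\geq\bigl|F|B\bigr|+q\,w(Y\setminus X).
\]
In particular, if $F$ is rigid and $F|B$ is nontrivial, then $|F|\geq\bigl|F|B\bigr|+q\,w(V\setminus X)$.
\end{theorem}

\begin{proof}
We use induction on $|V\setminus X|$. Put $H:=F|B$, and define $E$ and $T$ as in Lemma~\ref{lem:pair}. If $T$ is empty, then $B$ is a retract. Otherwise, among the pairs $(s,t)\in E\times T$ at minimal distance, choose one for which $B_{s,t}$ meets the fewest cells. Let $K$ be the set of coordinates in which $s$ and $t$ differ.

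We check that $B_{s,t}$ is coarsest. A parallel subcube has the form $B_{s',t'}$, where $s'$ and $t'$ agree with $s$ and $t$, respectively, on $K$, and with each other outside $K$. Suppose that $F|B_{s,t}\prec F|B_{s',t'}$. Then $H=F_s\preceq F_{s'}$, so $s'\in E$ because $B$ is coarsest. Also $F_t\preceq F_{t'}$, so $t'\in T$. Since $B_{s',t'}$ meets fewer cells than $B_{s,t}$, this contradicts the choice of $(s,t)$.

By Lemma~\ref{lem:pair}, $B_{s,t}$ meets at least $|H|+q\,w(K)$ cells. The induction hypothesis, applied to $B_{s,t}$, gives the required retract.
\end{proof}

\section{Lower bound for rigid partitions and an analog of Perles' theorem}\label{sec:bound}

With $q=q_1$, the following theorem is a restatement of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:main}
If $F$ is a rigid partition of $Q$ and $|V|\geq2$, then $|F|\geq\beta(V)$.
\end{theorem}

Theorem~\ref{thm:grow} does not suffice by itself, since a coarsest fiber may be trivial. Two further lemmas are needed. The first starts the induction; for three equal alphabets its bound is due to \cite{FHK}. The second deals with trivial fibers.

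\begin{lemma}\label{lem:three}
Let $F$ be tight and irreducible, with $|V|\geq2$. If the restriction of $F$ to each slice has a full variable, then $|V|=3$ and $|F|\geq\beta(V)$.
\end{lemma}

\begin{proof}
For each slice $[z=a]$, choose a variable $y\neq z$ which is fixed by all cells meeting the slice, and draw an arc $z\to y$ labeled $a$. This defines a directed multigraph on $V$. By Lemma~\ref{lem:rigid}, $F$ has no full variable, so every vertex has at least two distinct out-neighbors.

A directed cycle determines a subcube, in which each vertex of the cycle is fixed to the label of the arc leaving it. A cell meeting this subcube fixes all vertices of the cycle. So the subcube is a proper factor, and hence a cell. Every point $\xi$ lies in such a cell, as we see by repeatedly leaving the current vertex $z$ along the arc labeled $\xi_z$. The cells are therefore in bijection with the labeled directed cycles. A cell in which $v$ is free meets all slices $[v=a]$, so
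\begin{equation}\label{eq:miss}
\text{a cycle that misses $v$ contains all out-neighbors of $v$.}
\end{equation}

Let $S=(z_1,\dots,z_k)$ be a cycle, with indices modulo $k$. We claim that
\begin{equation}\label{eq:rule}
\text{if $z_i\to v$ and $v\notin S$, then the out-neighbors of $v$ are $z_{i+1}$ and $z_{i+2}$.}
\end{equation}
Take $i=1$. By \eqref{eq:miss}, an out-neighbor of $v$ is some $z_j$ with $2\leq j\leq k+1$. If $j\geq4$, then the cycle $(z_1,v,z_j,\dots,z_k)$ misses both ends of the arc $z_2\to z_3$, contrary to \eqref{eq:miss}. As $v$ has at least two out-neighbors, \eqref{eq:rule} follows.

Since no variable is full, we may choose $S$ missing a vertex $v$. By tightness every vertex lies on a cycle, so by \eqref{eq:miss} every vertex outside $S$ has an in-neighbor on $S$. Say $z_1\to v$. The cycle $(z_1,v,z_3,\dots,z_k)$ misses $z_2$, so by \eqref{eq:rule} the out-neighbors of $z_2$ are $v$ and $z_3$. Applying \eqref{eq:rule} to $S$ and the arcs $z_1\to v$ and $z_2\to v$, we get $\{z_2,z_3\}=\{z_3,z_4\}$. Thus $k=2$. The out-neighbors of $z_2$ are $v$ and $z_1$, and by symmetry those of $z_1$ are $v$ and $z_2$. Hence $v$ is the only vertex outside $S$. So $|V|=3$, and all six possible arcs occur.

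Identify $V$ with $\mathbb Z/3$. Let $m_i$ be the number of arcs $i\to i+1$, and put $m_i':=q_i-m_i$ and $d_i:=q_i-1$. Counting labeled cycles gives
\[
|F|=m_1m_2m_3+m_1'm_2'm_3'+m_1m_2'+m_2m_3'+m_3m_1'.
\]
This expression is affine in each $m_i\in[1,d_i]$, so it is minimized when each $m_i$ is $1$ or $d_i$. Up to a permutation of the indices, its value is then
\[
1+q_1(d_2+d_3)\qquad\text{or}\qquad 1+q_1(d_2+d_3)+d_1(d_2-1)(d_3-1).
\]
Finally, $1+q_1(d_2+d_3)-\beta(V)=(q_1-q)(d_2+d_3-q)\geq0$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $F$ be rigid, let $z$ be a variable with $q_z=q$, and let $X\subseteq V\setminus\{z\}$. Let $H$ be a nontrivial partition of $Q_X$ without full variables such that $F|[z=0]\preceq H$. If some fiber of $F$ over $X$ is trivial, then
\[
|F|\geq|H|+q\,w(V\setminus X).
\]
\end{lemma}

\begin{proof}
In this proof $F_s$ and $B_s$ refer to fibers over $X\cup\{z\}$. We write points of $Q$ as $(\xi,b,s)$, with $\xi\in Q_X$ and $b\in Q_z$.

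Some fiber has a trivial restriction to a slice $[z=b]$. This property passes to coarser fibers, so there is a coarsest fiber $H^+$ that has it. Let $I\subseteq Q_z$ be the set of values $b$ for which $H^+|[z=b]$ is trivial, and let $\tau:=|I|$. We have $0\notin I$, so $1\leq\tau\leq q-1$. By Lemma~\ref{lem:basic}~iv), $z$ is full in $H^+$. Counting slice by slice,
\begin{equation}\label{eq:base}
|H^+|\geq|H|+\tau+q(q-1-\tau).
\end{equation}

Let $E:=\{s:F_s=H^+\}$, and let $T$ be the set of all $t$ such that $z$ is not full in $F_t$. These sets are disjoint, and $T$ is nonempty by Lemma~\ref{lem:rigid}~ii). Among the pairs $(s,t)\in E\times T$ at minimal distance, choose one for which $B_{s,t}$ meets the fewest cells. Since $F_t\preceq F_{t'}$ implies $t'\in T$, the argument in the proof of Theorem~\ref{thm:grow} shows that $B_{s,t}$ is coarsest. Let $K$ be the set of coordinates in which $s$ and $t$ differ. By Theorem~\ref{thm:grow}, it suffices to prove
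\begin{equation}\label{eq:goal}
\bigl|F|B_{s,t}\bigr|\geq|H|+q(q-1)+q\,w(K).
\end{equation}

Rename the values so that $s_u=0$ and $t_u=1$ for $u\in K$. Minimality of the distance gives $t[u\mapsto0]\notin T$ for all $u\in K$. For $\xi\in Q_X$, let $L_\xi$ be the line $\{\xi\}\times Q_z\times\{t\}$. Choose $\xi_0$ such that $L_{\xi_0}$ lies in a cell $C$. By Lemma~\ref{lem:basic}~iv), the cell of $H$ containing $\xi_0$ fixes at least two variables $x$ and $x'$. As $C$ meets $[z=0]$, it also fixes $x$ and $x'$.

Let $\Xi\subseteq Q_X$ consist of $\xi_0$, of $q-1$ points that differ from it only in $x$, and of $q-1$ points that differ from it only in $x'$. By Lemma~\ref{lem:basic}~iii), these $2q-1$ points lie in distinct cells of $H$. By the same lemma and mixing, no cell of $F$ meets two of the lines $L_\xi$ with $\xi\in\Xi$. Let $\sigma$ be the number of these lines that are not cut.

First we count cells meeting $B_{s,t}$ that fix no variable of $K$ to a value outside $\{0,1\}$. There are three disjoint groups.
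\begin{enumerate}[label=\alph*)]
\item The $|H^+|$ cells meeting $B_s$.
\item The cells containing a point $(\xi,b,t)$ with $\xi\in\Xi$ and $b\in I$. Their number is $\sigma+(2q-1-\sigma)\tau$. If one of them met $B_s$, it would contain $(\xi,b,s)$ by mixing. Since $b\in I$, all of $X$ would be free in it, and it would meet all the lines $L_\xi$. So none of them meets $B_s$.
\item The cells that contain a point $(\xi_0,b,t[u\mapsto0])$, with $b\in Q_z$ and $u\in K$, and do not meet $B_s$. The cell containing such a point fixes $z=b$, and it fixes $u=0$ by Lemma~\ref{lem:basic}~ii). So these $q|K|$ points lie in distinct cells, none of which meets $B_t$. If one of these cells meets $B_s$, it contains $(\xi_0,b,s)$ by mixing, and this happens at most once for each $b$. The group therefore has at least $q(|K|-1)$ cells.
\end{enumerate}
By \eqref{eq:base}, the three groups together have at least
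\begin{equation}\label{eq:central}
|H|+q(q-1)+q|K|-(\sigma-q)(\tau-1)
\end{equation}
cells.

Next let $u\in K$ and $a\in Q_u\setminus\{0,1\}$. Say that a cell meeting $B_{s,t}$ has \emph{type} $(u,a)$ if it fixes $u=a$ and fixes no other variable of $K$ to a value outside $\{0,1\}$. We show that at least $\max(q,\sigma)$ cells have this type.

If $t[u\mapsto a]\notin T$, then Lemma~\ref{lem:basic}~ii), applied to $L_{\xi_0}$, gives $q$ such cells. If $t[u\mapsto a]\in T$, then $s[u\mapsto a]\notin E$ by minimality of the distance. As $H^+$ is coarsest, some line is cut by $F_{s[u\mapsto a]}$ and not by $F_s$, and Lemma~\ref{lem:basic}~ii) again gives $q$ such cells.

Now let $\xi\in\Xi$ be such that $L_\xi$ lies in a cell. This cell fixes $u$, because $t[u\mapsto0]\notin T$. By Lemma~\ref{lem:basic}~iii), the cell containing $(\xi,0,t[u\mapsto a])$ has type $(u,a)$. Distinct $\xi$ give distinct cells, because $F|[z=0]\preceq H$. This yields $\sigma$ cells of type $(u,a)$.

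The number of types is $w(K)-|K|\geq q-2\geq\tau-1$. Hence, whatever the sign of $\sigma-q$, the number of cells having a type is at least
\[
q\,(w(K)-|K|)+(\sigma-q)(\tau-1).
\]
Adding \eqref{eq:central} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $w(V)$, with $q$ fixed.

First we reduce to the irreducible case. Choose a nontrivial partition $G\succeq F$ with the fewest cells. It is irreducible, since otherwise we could merge the cells inside a factor. It has no full variable by Lemma~\ref{lem:rigid}~ii), so $Y:=\var(G)$ has at least two elements. Suppose that $Y\neq V$. Then $|G|\geq\beta(Y)$ by Lemma~\ref{lem:rigid}~i) and induction. A fiber over $Y$ with the fewest cells is coarsest and refines $G$. So Theorem~\ref{thm:grow} gives $|F|\geq\beta(Y)+q\,w(V\setminus Y)=\beta(V)$. If $Y=V$, we replace $F$ by $G$. We may thus assume that $F$ is tight and irreducible.

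Let $\mathcal P$ be the set of nontrivial restrictions of $F$, ordered by $\preceq$, and call its maximal elements \emph{stable}. By Lemma~\ref{lem:three}, we may assume that the restriction to some slice has no full variable. A stable partition above it has no full variable either. So it involves at least two variables, and it does not involve all of $V$.

Choose a stable $H$ such that $X:=\var(H)$ is a proper subset of $V$ of largest possible size. Then $|X|\geq2$, and $H$ is a fiber over $X$. As a partition of $Q_X$, it is rigid: a retract $R$ with $H|R$ nontrivial satisfies $H\preceq H|R\in\mathcal P$, so $H|R=H$ and $R=Q_X$. Hence $H$ has no full variable, and $|H|\geq\beta(X)$ by induction.

Define $E$ and $T$ as in Lemma~\ref{lem:pair}. The set $T$ is nonempty because $F$ is rigid. We claim that
\begin{equation}\label{eq:claim}
\text{if $s\in E$ and $B_s$ generates $R\neq Q$, then $F|R\preceq H$.}
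\end{equation}
Indeed, take a stable $H'\succeq F|R$. Its variables are free in $R$, so its cells intersect $R$ in proper factors of $F|R$. None of these contains $B_s$, and therefore $H'|B_s\in\mathcal P$. Since $H=F_s\preceq H'|B_s$, stability gives $H'|B_s=H$. So $X\subseteq\var(H')\neq V$. The choice of $X$ forces $\var(H')=X$, whence $H'=H$. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:generate} and \eqref{eq:claim}, for every $s\in E$ there is a variable $z=z(s)\notin X$ such that
\begin{equation}\label{eq:slice}
B_s\text{ generates }[z=s_z]\qquad\text{and}\qquad F|[z=s_z]\preceq H.
\end{equation}

{\bf Case 1) No point at distance $1$ from a point of $E$ has a trivial fiber.}
As $H$ is stable, the assumption of Lemma~\ref{lem:pair} holds. Among the pairs $(s,t)\in E\times T$ at minimal distance, choose one for which $B_{s,t}$ meets the fewest cells, and let $K$ be as in that lemma. By \eqref{eq:slice}, $z=z(s)$ belongs to $K$.

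Suppose that a parallel subcube satisfies $F|B_{s,t}\prec F|B_{s',t'}$, where $s'$ and $t'$ agree with $s$ and $t$, respectively, on $K$. Then $s'_z=s_z$, so \eqref{eq:slice} gives $F_{s'}\preceq H=F_s\preceq F_{s'}$. Hence $s'\in E$. Also $t'\in T$, since $F_t\preceq F_{t'}$. This contradicts the choice of $(s,t)$. So $B_{s,t}$ is coarsest, and Theorem~\ref{thm:grow} and Lemma~\ref{lem:pair} give
\[
|F|\geq|H|+q\,w(K)+q\,w\bigl(V\setminus(X\cup K)\bigr)\geq\beta(V).
\]

{\bf Case 2) There are $s\in E$ and $t$ at distance $1$ such that $F_t$ is trivial.}
By \eqref{eq:slice}, the coordinate in which they differ is $z=z(s)$.

{\bf Subcase $q_z=q$.} Rename $s_z$ as $0$. Lemma~\ref{lem:trivial} gives $|F|\geq|H|+q\,w(V\setminus X)\geq\beta(V)$.

{\bf Subcase $q_z>q$.} Delete from $Q_z$ a value other than $s_z$ and $t_z$. Let $Q'$ be the resulting box, and let $F'$ be the partition that $F$ induces on it. By Lemma~\ref{lem:rigid}~ii), $|F|\geq|F'|+q$. The deletion lowers $w(V)$ by $1$ and $\beta(V)$ by $q$. By induction, it is enough to show that $F'$ is rigid.

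Observe that no proper factor of $F'$ contains $B_s$. Indeed, by \eqref{eq:slice} a factor containing $B_s$ contains the slice $[z=s_z]$, and this slice meets a cell in which $z$ is free.

Let $R'$ be a retract of $F'$ such that $G':=F'|R'$ is nontrivial, and view $G'$ as a partition of $Q'$. Its cells are proper factors of $F'$, so $G'|B_s$ is nontrivial. Moreover, $G'|B_s=F|B^*$, where $B^*$ is obtained from $R'$ by fixing its free variables outside $X$ as in $s$. Since $H\preceq G'|B_s$ and $H$ is stable, $F|B^*=H$. So all of $X$ is free in $R'$, and $B^*=B_{s^*}$ for some $s^*\in E$. On the other hand, $G'|B_t$ is trivial, because $F'\preceq G'$. Hence $z$ is free in $R'$, and $R'$ contains a trivial fiber over $X$.

Let $R$ be the subcube of $Q$ with the same fixed coordinates as $R'$, and let $A$ be a factor of $F|R$ containing $B^*$. Freeing in $A\cap Q'$ the variables fixed by $R'$ gives a subcube which is a union of cells of $G'$. This is a factor of $F'$ containing $B_s$, so it equals $Q'$. Therefore $A=R$, and $B^*$ generates $R$. As $R$ contains a trivial fiber, \eqref{eq:claim} gives $R=Q$. Thus $R'=Q'$, and $F'$ is rigid.
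\end{proof}

The difference $|F|-w(V)$ measures how far $F$ is from Tarsi's bound. It plays the part that $\gamma_1$ plays in the flag version of Perles' theorem in \cite{LN}.

\begin{corollary}\label{cor:perles}
Let $F$ be a rigid partition with at least two variables, all of whose alphabets have size at least $3$. If $|F|\leq w(V)+b$, then $w(V)\leq(b+5)/2$. In particular, for each $b$ there are finitely many such partitions, up to renaming variables and values.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $q=3$ gives $|F|\geq3w(V)-5$.
\end{proof}

\section{Extremal partitions and odd covering systems}\label{sec:extremal}

For equal alphabets, partitions of size $\beta(V)$ were constructed in \cite{FHK}. We give a construction which allows unequal alphabets and is compatible with residue classes.

Let $V=\{y\}\sqcup U\sqcup W$, where $q_y=q$ and the sets $U$ and $W$ are nonempty and linearly ordered. Assume that every alphabet contains $0$. Let $D$ be the line on which all variables of $U\cup W$ vanish. Given a point outside $D$, read the variables of $U$ and then those of $W$ if $y=0$, and those of $W$ and then those of $U$ if $y\neq0$. Stop at the first nonzero value. The cell of this point fixes $y$ and the variables that were read. Together with $D$, these cells form a partition $\Phi(U,W)$.

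\begin{lemma}\label{lem:construction}
The partition $\Phi(U,W)$ is tight and irreducible, and it has $\beta(V)$ cells.
\end{lemma}

\begin{proof}
Each value of $y$ gives $w(U\cup W)$ cells other than $D$, so there are $\beta(V)$ cells in total. Some cell fixes all variables, so the partition is tight.

Let $A$ be a factor containing at least two cells. Suppose that $A$ fixes $y$. Then it does not contain $D$, so it is disjoint from $D$, and it fixes a variable of $U\cup W$ to a nonzero value. Only one cell has this value together with the given value of $y$, a contradiction. So $y$ is free in $A$.

The factor $A$ has a point outside $D$. Suppose that a variable of $W$ is nonzero at this point; the other case is symmetric. Giving $y$ a nonzero value, we reach a cell in which all of $U$ is free. Hence $U$ is free in $A$. So $A$ has a point at which $y=0$ and the first variable of $U$ is nonzero. In the cell of this point all of $W$ is free. Therefore $A=Q$.
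\end{proof}

Theorem~\ref{thm:A} follows from Lemma~\ref{lem:rigid}~i), Theorem~\ref{thm:main} and Lemma~\ref{lem:construction}, with $q=q_1$.

\medskip

Berger, Felzenbaum and Fraenkel \cite{BFF86} represent residue classes by subcubes, with one variable for each digit in each prime base. In order to preserve irreducibility, we use a separate variable for each choice of the preceding digits.

A \emph{node} is a pair $(r,R)$, where $r$ is a prime and $R$ is a residue class modulo $r^j$ for some $j\geq0$. Its alphabet consists of the $r$ classes modulo $r^{j+1}$ contained in $R$. Its \emph{ancestors} are the nodes $(r,R')$ with $R'\supsetneq R$. The \emph{nodes of} a class $A=a+m\mathbb Z$ are the pairs $(r,a+r^j\mathbb Z)$ with $r^{j+1}\mid m$, and at such a node $A$ \emph{selects} the value $a+r^{j+1}\mathbb Z$.

Let $V$ be a finite set of nodes which is closed under taking ancestors. Call $A$ \emph{admissible} if its nodes lie in $V$. In that case, let $C(A)\subseteq Q$ be the subcube that fixes these nodes to the selected values.

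\begin{lemma}\label{lem:encode}
A family $\mathcal A$ of admissible classes is a disjoint covering system if and only if the subcubes $C(A)$, $A\in\mathcal A$, partition $Q$. In this case $\mathcal A$ is irreducible if and only if the partition is irreducible.
\end{lemma}

\begin{proof}
Say that an integer $x$ and a point $\xi\in Q$ \emph{match} if, at every node $(r,R)\in V$ with $x\in R$, the value of $\xi$ is the class containing $x$. Every integer matches some point. Conversely, let $\xi$ be given. For each prime $r$ occurring in $V$, start at $(r,\mathbb Z)$ and follow the values of $\xi$ until the node reached is outside $V$. By the Chinese remainder theorem, some integer lies in all the classes reached, and it matches $\xi$.

If $x$ and $\xi$ match and $A=a+m\mathbb Z$ is admissible, then $x\in A$ if and only if $\xi\in C(A)$. The forward implication is immediate. For the other one, induction on $j$ gives $x\equiv a\pmod{r^j}$ whenever $r^j\mid m$. This proves the first assertion. It also shows that an admissible class $A$ is the union of a subfamily of $\mathcal A$ exactly when $C(A)$ is the union of the corresponding cells.

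Every class containing a member of $\mathcal A$ is admissible. So it remains to see that every factor has the form $C(A)$. A factor fixes exactly those nodes that all of its cells fix to a common value. For each prime these nodes form a chain. The chain is closed under taking ancestors, since a node of a class determines the values selected at its ancestors. By the Chinese remainder theorem, these nodes and values are those of a single admissible class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
i) Let $\mathcal A$ be irreducible with modulus $N$, and let $V$ be the set of nodes of its members. By Lemma~\ref{lem:encode}, we obtain a tight irreducible partition with $|\mathcal A|$ cells. All alphabets have size at least $p\geq3$. If $r^e\mid N$, then $V$ contains at least $e$ nodes with prime $r$. Hence $w(V)\geq f(N)$, and $|V|\geq2$ because $N$ is composite. Now apply Lemma~\ref{lem:rigid}~i) and Theorem~\ref{thm:main} with $q=p$.

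ii) Write $N=pab$, where $a,b>1$ and $p,a,b$ are pairwise coprime. Let $y:=(p,\mathbb Z)$. Let $U$ and $W$ be the sets of nodes of $a\mathbb Z$ and $b\mathbb Z$, each ordered so that ancestors come first. In every alphabet, denote by $0$ the class containing the integer $0$. Each cell of $\Phi(U,W)$ then has the form $C(A)$, and a cell fixing all variables corresponds to a class modulo $N$. By Lemmas~\ref{lem:construction} and~\ref{lem:encode}, these classes form an irreducible disjoint covering system with modulus $N$ and with $1+p(f(N)-p+1)$ members.
\end{proof}

\end{document}
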